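\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}[1]{\mathfrak{#1}}
\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Boundedness of Lie groups and almost connected groups}
\author{Claude}
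\date{Autonomous unpublished manuscript}

\begin{abstract}
K\k{e}dra, Libman and Martin determined which semisimple Lie groups are bounded, strongly bounded or uniformly bounded. We extend their theorem to all connected locally compact groups and to all finitely normally generated almost connected groups. For every uniformly bounded connected Lie group we also determine the largest diameter of a conjugation-invariant word norm, up to an absolute multiplicative constant.
\end{abstract}

\maketitle

\section{Introduction and statements of results}

A group is \emph{bounded}, in the sense of Burago, Ivanov and Polterovich \cite{BIP}, if it carries no unbounded conjugation-invariant norm. The basic examples of such norms are word norms. For $S\subseteq G$ let $B_S(m)$ be the set of products of at most $m$ conjugates of elements of $S^{\pm1}$, and let $\|G\|_S$ be the least $m$ with $B_S(m)=G$, or $\infty$ if there is none. If $G$ is \emph{finitely normally generated}, that is, the normal closure of a finite set, put
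\[
\Delta_k(G)=\sup\{\|G\|_S : S\text{ normally generates }G,\ |S|\le k\},\qquad \Delta(G)=\sup_k\Delta_k(G).
\]
Following K\k{e}dra, Libman and Martin \cite{KLM}, we call such a group \emph{strongly bounded} if $\Delta_k(G)<\infty$ for every $k$, and \emph{uniformly bounded} if $\Delta(G)<\infty$.

Our starting point is \cite[Theorems 1.2 and 3.1]{KLM}. It states that a connected semisimple Lie group is finitely normally generated, and is bounded exactly when its centre is finite. It is strongly bounded, or equivalently uniformly bounded, exactly when in addition it has no compact factor. We remove the hypothesis of semisimplicity from this theorem and make its conclusion quantitative.

Topological groups are Hausdorff, and their compact or Lie quotients are taken by closed normal subgroups. Norms, commutator subgroups and maximal normal subgroups refer to the abstract group.

\subsection*{Connected groups}

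\begin{theorem}\label{T:connected}
Let $G$ be a connected locally compact group.
\begin{enumerate}
\item $G$ is finitely normally generated if and only if it is perfect.
\item $G$ is bounded if and only if it is perfect and all its semisimple Lie quotients have finite centre.
\item $G$ is strongly bounded if and only if it is bounded and has no non-trivial compact quotient. In this case $G$ is a uniformly bounded Lie group.
\end{enumerate}
\end{theorem}

Theorem \ref{T:Lie} is the corresponding result for Lie groups with finitely many components.

\subsection*{The size of $\Delta(G)$}
Let $G$ be a uniformly bounded connected Lie group, with Lie algebra $\F g$ and radical $N$. Call $x\in\F g$ a \emph{root element} if it is conjugate to a non-zero vector in the highest restricted root space of a simple ideal of a Levi subalgebra. Set
\[
\delta(\F g)=\min\{m : \F g=[x_1,\F g]+\dots+[x_m,\F g]\text{ for some root elements }x_j\}.
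\]
If $G/N$ has $q$ simple factors of Hermitian type, then $\pi_1(G/N)$ maps onto a lattice in $\R^q$, described in Section \ref{S:diameter}. Let $\rho(G)$ be its covering radius for the $\ell^1$-norm. For example, $\rho=M/2$ for the $M$-fold cover of $\PSL(2,\R)$.

\begin{theorem}[Theorem \ref{T:diameter}, Examples \ref{E:PSL} and \ref{E:PU}]\label{T:intro diameter}
Every uniformly bounded connected Lie group satisfies
\[
\max\{\delta(\F g),\rho(G)\}\le\Delta(G)\le 2\rho(G)+752\,\delta(\F g).
\]
Both coefficients of $\rho(G)$ are optimal: $\Delta=\rho+O(1)$ for the finite covers of $\PSL(2,\R)$, and $\Delta=2\rho+O(1)$ for the finite covers of $\PU(5,1)$.
\end{theorem}

Earlier explicit bounds concern linear groups. They are $4\dim G$ for perfect connected algebraic groups over algebraically closed fields \cite[Theorem 4.3]{KLM}, and $4\operatorname{rank}G$ and $28\operatorname{rank}G$ for complex and for split semisimple groups \cite{KLM2}. For $\SL(n)$ over a field, $n\ge3$, the exact value is known \cite{Cooke}. A bound depending only on the rank is announced after \cite[Theorem 1.2]{KLM}. By Theorem \ref{T:diameter} such a bound holds for linear semisimple groups without compact factors, but not for their finite covers. The radical can also contribute an arbitrarily large amount (Example \ref{E:radical}).

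\subsection*{Almost connected groups}
A locally compact group $G$ is \emph{almost connected} if $G/G^0$ is compact. All compact groups are of this kind.

\begin{theorem}\label{T:almost}
Let $G$ be a finitely normally generated almost connected group.
\begin{enumerate}
\item $G$ is bounded if and only if every Lie quotient with semisimple identity component has finite centre.
\item $G$ is strongly bounded if and only if it is bounded, it has no non-trivial compact connected quotient, and every finite subset with dense normal closure normally generates $G$.
\item $G$ is uniformly bounded if and only if it is bounded, it has no non-trivial compact connected quotient, and it has finitely many maximal normal subgroups.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:growth}
For such a group the sequence $\Delta_k(G)$ is bounded above, or eventually lies between two positive multiples of $k$, or is eventually infinite.
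\end{corollary}

By \cite[Theorem 5.1]{KLM}, uniform boundedness forces the number of maximal normal subgroups to be finite. Part (c) gives the converse for all finitely normally generated profinite groups. The closest work to (b) is that of Nikolov and Segal \cite{NS}, who describe the compact groups with a proper dense normal subgroup when $G/G^0$ is topologically finitely generated. We need neither that hypothesis nor the classification of finite simple groups.

\begin{remark}
The constant $752$ is not optimised, and we do not find the exact value of $\Delta(G)$. For groups that are neither connected nor Lie, finite normal generation is assumed rather than characterised.
\end{remark}

\section{Commuting normal subgroups}

We write $[x,y]=xyx^{-1}y^{-1}$, and $s^G$ for the conjugacy class of $s$. Two facts from \cite[Corollary 2.5 and Lemma 2.9]{KLM} are used throughout. Suppose that $G$ is normally generated by a set $T$ of $n$ elements. Then $G$ is bounded if and only if $\|G\|_T<\infty$. Each of the three boundedness properties passes to any quotient $H$, and $\Delta_k(H)\le\Delta_{k+n}(G)$.

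\begin{lemma}\label{L:commuting}
Let $A$ and $B$ be commuting normal subgroups of $G$. If $G=B_S(d)A=B_S(d)B$, then every commutator lies in $B_S(4d)$.
\end{lemma}

\begin{proof}
Let $x,y\in B_S(d)$, $a\in A$ and $b\in B$. Deleting $x^{\pm1}$ and $y^{\pm1}$ from the word $[xa,yb]$ leaves $[a,b]=1$. So $[xa,yb]$ is a product of conjugates of the four deleted elements.
\end{proof}

\begin{lemma}\label{L:lifting}
Let $G$ be finitely normally generated.
\begin{enumerate}
\item Let $A$ be an abelian normal subgroup with $G/A$ bounded. Suppose that every element of $A$ is a product of a bounded number of commutators in $G$ and an element of a fixed finite set. Then $G$ is bounded.
\item If $G$ is bounded, there is a constant $C$ such that
\[
\Delta_k(G)\le C\max\{1,\Delta_k(G/A),\Delta_k(G/B)\}
\]
for all $k$ and all commuting normal subgroups $A,B$.
\item If $G$ is bounded and $G/R$ is uniformly bounded for a solvable normal subgroup $R$, then $G$ is uniformly bounded.
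\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{L:commuting} with $B=A$.

(b) Write $G=B_T(m)$ with $T$ finite. Every element of $G$ is a product of $m$ commutators and a word of length at most $m$ in $T^{\pm1}$. There are finitely many such words. Hence $G/[G,G]$ has finite order $a$, and for some $w$ every element of $[G,G]$ is a product of $w$ commutators. Let $d$ be the maximum in the statement. If $S$ normally generates $G$ and $|S|\le k$, then Lemma \ref{L:commuting} gives $G=B_S(a)[G,G]=B_S(a+4dw)$.

(c) Apply (b) with $A=B$ along the derived series of $R$.
\end{proof}

\section{Lie groups}

In this section we classify the Lie groups with finitely many components.

\begin{theorem}\label{T:Lie}
Let $G$ be a Lie group with finitely many components, and let $R$ be the radical of $G^0$.
\begin{enumerate}
\item $G$ is finitely normally generated if and only if $G/[G,G]$ is finite.
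\item $G$ is bounded if and only if $G/[G,G]$ and $Z(G/R)$ are finite.
\item $G$ is strongly bounded if and only if it is bounded and has no non-trivial compact connected quotient. In this case it is uniformly bounded.
\end{enumerate}
\end{theorem}

For instance, $\mathrm O(2n)$ is uniformly bounded, while $\mathrm O(2n+1)$ is not strongly bounded for $n\ge1$. We begin with a variant of the argument in \cite[Lemma 3.4]{KLM}. Tangent spaces are identified with $\F g$ by right translation.

\begin{lemma}\label{L:open}
Let $g_1,\dots,g_m$ be elements of a Lie group $G$, and set $V=\sum_j(1-\Ad g_j)\F g$.
\begin{enumerate}
\item The derivative of the product map $g_1^G\times\dots\times g_m^G\to G$ at $(g_1,\dots,g_m)$ has image $V$.
\item If $V=\F g$, there are neighbourhoods $W$ of $(g_1,\dots,g_m)$ and $U$ of $1$ such that, for each $(g_j')\in W$, every element of $U$ has the form $\prod_j[g_j',y_j]$ with $y_j\in G^0$.
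\end{enumerate}
\end{lemma}

\begin{proof}
The image in (a) is $\sum_j\Ad(g_1\cdots g_{j-1})(1-\Ad g_j)\F g$. This equals $V$ by induction, since $g_1,\dots,g_{j-1}$ act trivially modulo $\sum_{i<j}(1-\Ad g_i)\F g$. For (b), observe that $(g',y)\mapsto(g',\prod_j[g'_j,y_j])$ is a submersion at $(g,1)$.
\end{proof}

\begin{lemma}\label{L:fng}
For a Lie group $G$ with finitely many components the following are equivalent: $G$ is finitely normally generated; $G/[G,G]$ is finite; $\F g=\sum_{g\in G}(1-\Ad g)\F g$. They imply that $G$ has no proper dense normal subgroup.
\end{lemma}

\begin{proof}
Either of the first two conditions implies that $[G,G]$ has countable index, so it is not Haar null. By Sard's theorem, one of the maps $(x_j,y_j)_{j\le m}\mapsto\prod_j[x_j,y_j]$ is a submersion somewhere. Its derivative takes values in $\sum_g(1-\Ad g)\F g$, because $G$ acts trivially modulo this subspace. This gives the third condition.

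If the third condition holds, Lemma \ref{L:open}(b) applies to some tuple. Then $G^0$ lies in $[G,G]$ and in the normal closure of each tuple in $W$. The other assertions follow.
\end{proof}

\begin{lemma}\label{L:solvable}
Let $Q$ be a connected solvable Lie group. Every element of $Q'/Q''$ is a product of a bounded number of commutators in $Q/Q''$.
\end{lemma}

\begin{proof}
We may assume that $Q$ is simply connected, and then that $Q''=1$. Identify $Q'$ with its Lie algebra $\F q'$. The subspace $[\F q,\F q']$ is a finite sum of subspaces $(1-\Ad g)\F q'$, each consisting of commutators. Modulo $[\F q,\F q']$ we have $\exp[x,y]=[\exp x,\exp y]$. Finally, every element of $\F q'$ is a sum of $\dim\F q$ brackets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Lie}]
Part (a) is contained in Lemma \ref{L:fng}. Put $\bar G=G/R$, $F=G/G^0$, $Z=Z(\bar G^0)$ and $H=\bar G/Z$. The group $Z$ is a finitely generated abelian group on which $F$ acts, and $Z^F$ has finite index in $Z(\bar G)$. The group $H^0$ is a product of centre-free simple Lie groups $H_i$. These are abstractly simple, and both they and $H^0$ are bounded by \cite[Theorem 3.1]{KLM}. Hence $H$ is bounded.

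(b) Suppose that $G/[G,G]$ and $Z^F$ are finite. Then $Z\otimes\mathbb Q$ has no $F$-coinvariants, so $\prod_{c\in F}[c,Z]$ has finite index in $Z$. By Lemma \ref{L:lifting}(a), $\bar G$ is bounded. The $G$-modules $\F r/[\F g,\F r]$ and $\F g/[\F g,\F g]$ are isomorphic, so Lemma \ref{L:fng} gives $\F r=\sum_j(1-\Ad g_j)\F r$ for finitely many $g_j\in G$. Thus every element of $R/R'$ has the form $\prod_j[g_j,r_j]$, and $G/R'$ is bounded by Lemma \ref{L:lifting}(a). The same lemma and Lemma \ref{L:solvable} carry boundedness down the derived series of $R$.

Conversely, let $G$ be bounded. Every bounded group has finite abelianisation \cite[Proposition 1.4]{BIP}, so $G$ is finitely normally generated. Quasimorphisms are bounded on each $B_S(m)$ with $S$ finite. Hence all quasimorphisms on $\bar G$, and likewise on $H^0$, are bounded.

Suppose that $\zeta\in Z^F$ has infinite order. Choose $Z_1\le Z$ with $Z/Z_1\cong\Z$ and $\zeta\notin Z_1$. A connected semisimple Lie group with infinite cyclic centre has an unbounded quasimorphism \cite[Proposition 3.8]{KLM}. Take a homogeneous one, $\psi$, on $\bar G^0/Z_1$. It cannot descend to $H^0$, so $\psi(\zeta)\ne0$. Choose representatives $t_c\in\bar G$ of the components. Then $g\mapsto\sum_{c\in F}\psi(t_{gc}^{-1}gt_c)$ is a quasimorphism on $\bar G$ with value $n|F|\psi(\zeta)$ at $\zeta^n$, a contradiction.

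(c) A non-trivial compact connected group maps onto a circle or a compact simple Lie group. Neither is strongly bounded, by (a) and \cite[Theorem 3.1]{KLM}. So the conditions are necessary.

Assume that they hold. By Lemma \ref{L:lifting}(c) it suffices to prove that $H$ is uniformly bounded. Let $S$ normally generate $H$ and put $f=|F|$. Since $B_S(f)$ meets every component, it is enough to put each $H_i$ in a ball whose radius is independent of $S$.

Suppose that $H_i$ is not normal in $H$. Then some $b\in B_S(f)$ conjugates $H_i$ to another factor, and $[[x,b],y]=[x,y]$ for all $x,y\in H_i$. So $B_S(4f)$ contains a fixed non-trivial element of the bounded simple group $H_i$, which suffices.

Suppose that $H_i$ is normal and non-compact. Some element of $S$ does not centralise $H_i$, so $B_S(2)$ contains a non-trivial element of $H_i$. This suffices because $H_i$ is uniformly bounded \cite[Theorem 3.1]{KLM}.

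Finally, suppose that $H_i$ is normal and compact. The image $P$ of $H$ in $\Aut(H_i)$ is compact and has identity component $H_i$. By hypothesis it has another component $P_1$. For $\alpha\in P_1$ the subspace $\sum_{x\in H_i}(1-\Ad(x\alpha x^{-1}))\F h_i$ is a non-zero ideal, hence equals $\F h_i$. By Lemma \ref{L:open}(b) and the compactness of $P_1$, there are an integer $m$ and an identity neighbourhood $U\subseteq H_i$, both independent of $\alpha\in P_1$, such that $U$ consists of products of $m$ commutators $[x\alpha x^{-1},y]$ with $x,y\in H_i$. Some element of $B_S(f)$ maps into $P_1$, so $U\subseteq B_S(2mf)$. A fixed power of $U$ is $H_i$.
\end{proof}

\section{Almost connected groups}

Here we prove Theorems \ref{T:connected} and \ref{T:almost}. Throughout, $G$ is almost connected, and hence $\sigma$-compact. Call a compact normal subgroup $K$ \emph{co-Lie} if $G/K$ is a Lie group; this quotient then has finitely many components. Every identity neighbourhood contains a co-Lie subgroup, and co-Lie subgroups are closed under finite intersections \cite[Chapter IV]{MZ}.

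\begin{lemma}\label{L:lc}
\begin{enumerate}
\item If a finite set $T$ normally generates $G$, then every compact subset of $G$ lies in some $B_T(m)$.
\item If $G/[G,G]$ is countable, then $[G,G]$ is open.
\item If $K$ is a compact normal subgroup, then $G/Z_G(K)$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $B_T(m)$ and $[G,G]$ are $\sigma$-compact, so (a) and (b) follow from Baire's theorem. The outer automorphism group of a compact group is totally disconnected \cite[Theorem 1]{Iw}. Thus $G^0\subseteq KZ_G(K)$, which gives (c).
\end{proof}

\begin{lemma}\label{L:Baire}
Let $G$ be bounded and finitely normally generated. Let $L$ be a closed normal subgroup and $X$ a coset of $L^p$ in $G^p$. Suppose that the normally generating tuples form a non-meagre subset of $X$. Then there is $C$ such that, for every sufficiently small co-Lie subgroup $K$ and every $k$,
\[
\Delta_k(G)\le C\,\Delta_k(G/(K\cap L)).
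\]
\end{lemma}

\begin{proof}
Fix a finite normally generating set $T$ and compact sets $C_1\subseteq C_2\subseteq\cdots$ covering $G$. Let $Y_m$ be the set of $\sigma\in X$ such that each $t\in T$ is a product of at most $m$ elements $c\sigma_j^{\pm1}c^{-1}$ with $c\in C_m$. These sets are closed and their union is non-meagre. So some $Y_m$ contains a coset of $(K\cap L)^p$ for all small $K$.

Let $S$ normally generate $G$, with $|S|\le k$, and put $d=\Delta_k(G/(K\cap L))$. That coset contains a tuple with entries in $B_S(d)$. Therefore $T\subseteq B_S(md)$ and $\|G\|_S\le md\|G\|_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:almost}]
Fix a normally generating set $T$ with $n$ elements. By Lemma \ref{L:lc}(a), $G$ is bounded if and only if $G/K$ is bounded, where $K$ is any co-Lie subgroup. So (a) follows from Theorem \ref{T:Lie}.

The first two conditions in (b) and (c) are necessary, as in the proof of Theorem \ref{T:Lie}(c). We assume them from now on. By that theorem every Lie quotient of $G$ is uniformly bounded.

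(c) Necessity is \cite[Theorem 5.1]{KLM}. Conversely, let $M_1,\dots,M_r$ be the maximal normal subgroups. Since $T$ is finite, every proper normal subgroup lies in one of them. Put $p=(r+1)n$. The normally generating $p$-tuples form the set $\Omega=G^p\setminus\bigcup_jM_j^p$.

For $0\le a\le r$ let $\tau_a\in G^p$ list $T$ in the $a$th block of $n$ entries and be trivial elsewhere. These tuples are distinct modulo each $M_j^p$. Given $x\in G^p$, each $M_j^p$ therefore contains at most one of the $r+1$ tuples $\tau_a^{-1}x$. Hence $G^p=\bigcup_a\tau_a\Omega$, and $\Omega$ is non-meagre. Apply Lemma \ref{L:Baire} with $L=G$.

(b) Let $G$ be strongly bounded, and let $S$ be finite with dense normal closure $M$. Fix a co-Lie subgroup $K$. Lemma \ref{L:fng} gives $MK=G$. It also shows that $S$ normally generates every Lie quotient of the compact group $P=G/Z_G(K)$. So $B_S(d)$ maps onto each such quotient, where $d=\Delta_{|S|+n}(G)$. Its image in $P$ is therefore dense. That image is also compact, so $MZ_G(K)=G$. It follows that $G/M$ is abelian. By Lemma \ref{L:lc}(b) the dense subgroup $M$ is open, so $M=G$.

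Conversely, assume the last condition in (b). We prove that $\Delta_k(G)=O(k)$. Let $J$ be the intersection of the open maximal normal subgroups. For a co-Lie subgroup $K\subseteq[G,G]$, let $\C M_K$ be the set of open maximal normal subgroups not containing $K$, and put $Q_K=\prod_{M\in\C M_K}G/M$. The factors are finite non-abelian simple groups, so $G$ maps onto every finite subproduct. The image of $K$ in such a subproduct is normal and projects onto each factor, so it is the whole subproduct. By compactness $K$ maps onto $Q_K$, and thus
\[
G/(K\cap J)\cong G/K\times Q_K .
\]

\emph{Claim 1.} A finite set which normally generates $G/K$ and lies in no $M\in\C M_K$ normally generates $G$.

Indeed, the quotient of $G$ by the closure of its normal closure is an image of $K$, so it is compact. It has no proper open normal subgroup, so it is connected, and hence trivial. Now apply the hypothesis.

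\emph{Claim 2.} $\Delta_k(Q_K)=O(k)$.

Choose $x\in K$ such that $\|G/M\|_{\{xM\}}=\Delta(G/M)$ for every $M\in\C M_K$. Multiply the elements of $T$ by elements of $K$ to obtain a set $T'$ with trivial image in $Q_K$. By Claim 1, $D=\|G\|_{T'\cup\{x\}}$ is finite, and $\Delta(G/M)\le D$ for all $M\in\C M_K$. Now let $S$ normally generate $Q_K$, and put $X_s=s^{Q_K}(s^{-1})^{Q_K}$ for $s\in S$. Each $X_s$ is the Cartesian product of its projections, which are symmetric normal subsets containing $1$. In each factor some $X_s$ has non-trivial projection. Hence $Q_K=\prod_{s\in S}X_s^D=B_S(2D|S|)$, proving the claim.

Fix a co-Lie subgroup $K_0\subseteq[G,G]$ and put $L=K_0\cap J$. By Claim 1, every $n$-tuple congruent to $T$ modulo $L$ normally generates $G$. Lemma \ref{L:Baire} gives a co-Lie subgroup $K\subseteq K_0$ with $\Delta_k(G)\le C\Delta_k(G/K\times Q_K)$. The right side is $O(k)$ by Lemma \ref{L:lifting}(b) and Claim 2.
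\end{proof}

\begin{proof}[Proof of Corollary \ref{C:growth}]
Let $G$ be strongly but not uniformly bounded. We have just seen that $\Delta_k(G)=O(k)$. By Theorem \ref{T:almost}(c) there are infinitely many maximal normal subgroups. So for each $k$ the group $G$ maps onto a product of $k$ simple groups \cite[proof of Theorem 5.1]{KLM}. Taking one generator in each factor gives $\Delta_{k+n}(G)\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:connected}]
If $G$ is finitely normally generated or bounded, then its abelianisation is countable (in the second case by \cite[Proposition 1.4]{BIP}). So $G$ is perfect by Lemma \ref{L:lc}(b).

Conversely, let $G$ be perfect and let $K$ be co-Lie. Then $G/K$ is finitely normally generated by Theorem \ref{T:Lie}. The group $P=G/Z_G(K)$ is compact, connected and perfect. It is therefore a quotient of a product of simply connected compact simple Lie groups \cite[Theorem 9.19]{HM}. In each factor every element is conjugate to some $[w,t]$, where $w$ is a fixed representative of a Coxeter element \cite{Goto}. Thus $P$ is normally generated by one element. If $M$ is the normal closure of a finite set which normally generates both $G/K$ and $P$, then $G/M$ is abelian, so $M=G$. This proves (a), and (b) follows from Theorem \ref{T:almost}(a).

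The conditions in (c) are necessary by Theorem \ref{T:almost}(b). Assume that they hold. Iwasawa's local splitting theorem \cite[Theorem 11]{Iw} provides a compact normal subgroup $K$ and a continuous homomorphism $\psi$ from a connected Lie group $H$ such that $G=K\psi(H)$. By Lemma \ref{L:lc}(c), $K$ is central. So $G=[G,G]=\psi(H)$, and $G$ is a Lie group by the open mapping theorem. It is uniformly bounded by Theorem \ref{T:Lie}(c).
\end{proof}

\begin{example}
In Theorem \ref{T:almost}(c) it is not enough to count closed maximal normal subgroups. Let $G\le\prod_{n\ge5}S_n$ consist of the sequences of constant sign. Its only closed maximal normal subgroup is $\prod A_n$. Let $x=(x_n)$, where $x_n$ is a cycle of even length $n$ or $n-1$. Every element of $A_n$ is a product of two such cycles \cite{Be}, so $G=B_{\{x\}}(3)$. But $\Delta_1(S_n)\ge n-1$, so $G$ is not strongly bounded.
\end{example}

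\section{Root elements}\label{S:root}

This section prepares the proof of Theorem \ref{T:intro diameter}. We use \cite{Kn} for the structure theory.

Let $\F s=\F k\oplus\F p$ be a non-compact simple real Lie algebra with Cartan involution $\theta$. Let $\ell$ be its rank, that is, the dimension of a Cartan subalgebra. Let $L$ be its simply connected group and $K$ the analytic subgroup of $\F k$. Then $K$ contains $Z(L)$. If $\F s$ is Hermitian then $K$ is the product of a compact group and $\R$; otherwise $K$ is compact.

Fix a maximal abelian subspace $\F a\subseteq\F p$ and a positive chamber, and let $\lambda$ be the highest restricted root. Scale a non-zero $e\in\F s_\lambda$ so that $e$, $f=-\theta e$ and $h=[e,f]\in\F a$ form an $\F{sl}_2$-triple. Denote its span by $\F l$, and put $z=e-f\in\F k$. Every non-zero vector of $\F s_\lambda$ is conjugate to $e$ or $-e$, and these two are conjugate unless $\F s$ is Hermitian (see \cite{Ok}; for complex $\F s$ use a maximal torus). Set
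\[
E=\{1\}\cup(\exp e)^L\cup(\exp(-e))^L .
\]

\begin{lemma}\label{L:structure}
\begin{enumerate}
\item $\Ad(K)e$ spans $\F s$. The space $\F a$ has a basis of conjugates of $h$, and every Cartan subalgebra $\F t$ of $\F k$ has a basis of $K$-conjugates of $z$.
\item $\F s$ is generated by $3\ell$ conjugates of $\F l$.
\item $\dim[e,\F s]\le 4\dim\F s/\ell$.
\item $\exp(2\pi z)$ is central in $L$. Its square is trivial if $\F s$ is not Hermitian.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the Iwasawa decomposition, $\Ad(L)e=\R_{>0}\Ad(K)e$. So $\Ad(K)e$ spans a non-zero ideal, which is $\F s$. Projecting to $\F k$ shows that $\Ad(K)z$ spans $\F k$. The orthogonal projection of $\Ad(K)z$ to $\F t$ is the convex hull of $\Ad(K)z\cap\F t$ by Kostant's theorem \cite{Ko}, so this intersection spans $\F t$. The assertion about $\F a$ holds because the Weyl group acts irreducibly on it.

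(b) The algebra $\F k$ is generated by $\F t$ and any element whose root components are all non-zero. Hence it is generated by two Cartan subalgebras. Also $\F k$ and $\F a$ generate $\F s$, since $\F p=\Ad(K)\F a$. Now use (a).

(c) Extend $\F a$ to a $\theta$-stable Cartan subalgebra, and measure roots by the Killing form. The squared lengths of the roots of $\F s_{\mathbb C}$ add up to $\ell$. So a root $\alpha$ of maximal length has $|\alpha|^2\ge\ell/\dim\F s$. Choose one which does not vanish on $\F a$. Its restriction to $\F a$ is $(\alpha+\alpha')/2$, where $\alpha'=-\theta\alpha$. If $\langle\alpha,\alpha'\rangle\ge0$, this has squared length at least $|\alpha|^2/2$. Otherwise $\alpha+\alpha'$ is a root of length $|\alpha|$ which equals its own restriction. Since $\lambda$ is a longest restricted root, $|\lambda|^2\ge|\alpha|^2/2$.

On an irreducible $\F l$-module of dimension $d+1$, the element $e$ has rank $d$ and $h^2$ has trace $d(d+1)(d+2)/3\ge2d$. Therefore
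\[
\dim[e,\F s]\le\tfrac12\tr\big((\ad h)^2\big)=2/|\lambda|^2\le4\dim\F s/\ell .
\]

(d) The operator $\ad z$ is semisimple with eigenvalues in $i\Z$, so $\exp(2\pi z)$ is central. If $e$ is conjugate to $-e$, the proof of (a) gives $k\in K$ with $\Ad(k)e=-e$. Then $\Ad(k)z=-z$, so $\exp(2\pi z)$ equals its inverse.
\end{proof}

\begin{lemma}\label{L:closure}
If $s\in L$ is not central, then $E$ lies in the closure of $s^L(s^{-1})^L$.
\end{lemma}

\begin{proof}
Choose $y\in\F s$ with $\Ad(s)y\ne y$. For small $t\ne0$ we have $[s,\exp ty]=\exp X_t$ with $X_t\ne0$, and $X_t\to0$ as $t\to0$. By Lemma \ref{L:structure}(a) and compactness, there is $c>0$ such that every $X\in\F s$ has a $K$-conjugate whose $\F s_\lambda$-component has norm at least $c|X|$. Replace $X_t$ by such a conjugate.

Fix $H$ in the open positive chamber, and apply $\exp(r_t\ad H)$ to make the $\F s_\lambda$-component a unit vector. Then $r_t\to\infty$. The component of any other weight $\mu$ now has norm at most $c^{-1}\exp(-r_t(\lambda-\mu)(H))$, which tends to zero. Thus a sequence of conjugates of the $X_t$ converges to a non-zero vector of $\F s_\lambda$. The closure in question is symmetric and conjugation-invariant, so it contains $E$.
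\end{proof}

\begin{lemma}\label{L:SL2}
Let $\F s=\F{sl}_2(\R)$, $\zeta=\exp(\pi z)$ and $\C H=(\exp h)^L$.
\begin{enumerate}
\item The elements $\exp(th)$, $t\in\R$, and $\exp(tz)$, $|t|<\pi$, are conjugate to elements of $\exp(\R e)\exp(\R f)$. In particular they lie in $E^2$.
\item $\zeta^n\in E^{|n|+4}$ for all $n\in\Z$.
\item For every non-central $s\in L$ there is $j\in\Z$ with $\C H\,s^L\supseteq\zeta^j\C H\cup\zeta^{j+1}\C H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The identities
\begin{align*}
\exp(t(e+f))&=\exp(ue)\exp((\sinh t)f)\exp(ue),& u&=\tanh(t/2),\\
\exp(tz)&=\exp(ue)\exp(-(\sin t)f)\exp(ue),& u&=\tan(t/2),
\end{align*}
hold for $2\times2$ matrices. They lift to $L$ by continuity in $t$. Also $e+f$ is conjugate to $h$.

For the other parts let $\tau$ be the translation number for the action of $L$ on the universal cover of the projective line, normalised by $\tau(\zeta)=1$. It is continuous, and it is an integer exactly when $|{\tr}|\ge2$. Put $b=\exp h$. An element $g$ of trace $\pm\tr b$ lies in $\zeta^{\tau(g)}\C H$, and the sign is $(-1)^{\tau(g)}$. Consider a path $\R\to L$ along which the trace is a non-constant affine function. Then $\tau$ is a constant integer on each of the two half-lines where $|{\tr}|\ge2$, and is not an integer between them. The two integers have opposite parity, so they are consecutive. Hence the path meets $\zeta^j\C H$ and $\zeta^{j+1}\C H$ for some $j$.

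(b) Apply this to $b\exp(tx)$, where $x$ is a nilpotent matrix with non-zero diagonal. The path passes through $b$, so $\zeta\C H$ or $\zeta^{-1}\C H$ lies in $\C HE$. Both do, because $\C H$ and $E$ are symmetric normal subsets. By induction $\zeta^n\C H\subseteq\C HE^{|n|}$, and $\C H\subseteq E^2$ by (a).

(c) Conjugate $s$ so that its lower left entry is non-zero, and use $b\exp(te)s\exp(-te)$.
\end{proof}

The function in the next lemma goes back to Guichardet and Wigner \cite{GW}. We need an estimate for it which is independent of the rank.

\begin{lemma}\label{L:phi}
Let $\F s$ be Hermitian. There is a continuous function $\varphi\colon L\to\R$ which restricts to a homomorphism on $K$, such that $\varphi(\exp\pi z)=1$ and $|\varphi(gu)-\varphi(g)|<1$ for all $g\in L$ and $u\in E$.
\end{lemma}

\begin{proof}
Use a Cartan subalgebra contained in $\F k$, and a positive system in which the non-compact positive roots span one of the two irreducible $\F k$-submodules of $\F p_{\mathbb C}$. Exactly one simple root is non-compact. It is long and has coefficient $1$ in the highest root $\gamma$, which is also non-compact. The corresponding fundamental weight $\omega$ satisfies $\omega(\gamma^\vee)=1$. Let $V$ be the irreducible module of highest weight $\omega$, with an inner product invariant under $\F k+i\F p$. A unit highest weight vector $v$ spans a $K$-invariant line, and the eigenvalues of $\gamma^\vee$ on $V$ lie in $\{0,\pm1\}$.

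The roots $\pm\gamma$ give an $\F{sl}_2$-triple $e',f'=-\theta e',h'$ in $\F s$ with $e'-f'=\pm i\gamma^\vee$. Over $\mathbb C$ the element $h'$ is conjugate to $\gamma^\vee$, so the top eigenspace of $\ad h'$ is $\R e'$. Conjugate by $K$ to put $h'$ in the closed positive chamber of $\F a$. The top eigenspace then contains $\F s_\lambda$, so $e'=\pm e$. We conclude that $e^2=0$ on $V$ and that $zv=\pm iv$.

Put $\Phi(g)=\langle gv,v\rangle$. This function never vanishes, since $L=K\exp\F p$ and $\exp\F p$ acts by positive definite operators. Let $\varphi=\pm\frac1\pi\arg\Phi$, with the continuous branch vanishing at $1$ and the sign for which $\varphi(\exp\pi z)=1$. If $x$ is conjugate to $\pm e$, then $t\mapsto\Phi(g\exp tx)$ is a non-vanishing affine function on $\R$. Its argument varies by less than $\pi$ on $[0,1]$.
\end{proof}

\section{Diameters of connected Lie groups}\label{S:diameter}

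\noindent\textbf{Assumptions and notation.}
Let $G$ be a uniformly bounded connected Lie group with radical $N$, and put $\bar G=G/N$. By Lemma \ref{L:fng}, $\F g$ is perfect, so $\F n$ is nilpotent. By Theorem \ref{T:Lie}, $Z(\bar G)$ is finite and a Levi subalgebra $\F s$ is a sum of non-compact simple ideals $\F s_1,\dots,\F s_r$. Let $\F s_1,\dots,\F s_q$ be the Hermitian ones. We give the objects of Section \ref{S:root} a subscript $i$, and set
\[
L=\textstyle\prod L_i,\quad K=\prod K_i,\quad \F a=\bigoplus\F a_i,\quad E=\bigcup E_i,\quad \ell=\sum\ell_i .
\]

The root elements of $\F g$ are the $\Ad(G)$-conjugates of the $\pm e_i$. They span an ideal containing $\F s$, which is $\F g$ because $\F g$ is perfect. So $\delta=\delta(\F g)\le\dim\F g$.

Put $\varphi=(\varphi_1,\dots,\varphi_q)\colon L\to\R^q$. Its restriction to $K$ is the unique continuous homomorphism sending $\exp\pi z_1,\dots,\exp\pi z_q$ to the standard basis. It is surjective with compact kernel. The group $\pi_1(\bar G)=\ker(L\to\bar G)$ is discrete and cocompact in $K$, so $\Lambda=\varphi(\pi_1(\bar G))$ is a lattice. Define
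\[
\rho=\rho(G)=\max_{v\in\R^q}\ \min_{w\in\Lambda}|v-w|_1 .
\]
If $\bar G$ is linear then $\Lambda\supseteq2\Z^q$, so $\rho\le q\le\ell$.

\begin{theorem}\label{T:diameter}
We have $\ell\le4\delta$ and
\[
\max\{\delta,\rho\}\le\Delta(G)\le2\rho+176\ell+48\delta\le2\rho+752\delta .
\]
If $G$ is semisimple, then $\Delta(G)\le2\rho+32\ell$.
\end{theorem}

We treat in turn the lower bounds, the quotient $\bar G$ and the radical.

\begin{proposition}\label{P:lower}
The set $T=\{\exp e_1,\dots,\exp e_r\}$ normally generates $G$, and $\|G\|_T\ge\max\{\delta,\rho\}$. Moreover $\ell\le4\delta$.
\end{proposition}

\begin{proof}
For a root element $x$ the operator $\ad x$ is nilpotent, so $(1-\Ad\exp x)\F g=[x,\F g]$. By Lemma \ref{L:open}, $T$ normally generates $G$. Let $m=\|G\|_T$. By Sard's theorem, the product map on some product of at most $m$ conjugacy classes of $T^{\pm1}$ is a submersion somewhere. Lemma \ref{L:open}(a) gives $\delta\le m$.

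Choose $k\in K$ with $\varphi(k)$ at distance $\rho$ from $\Lambda$. Since $E^m$ maps onto $\bar G$, it contains $kc$ for some $c\in\pi_1(\bar G)$. By Lemma \ref{L:phi}, $\rho\le|\varphi(kc)|_1\le m$.

Finally, let $\F g=\sum_{j\le\delta}[x_j,\F g]$ with root elements $x_j$. Each $x_j$ has non-zero image in exactly one factor $\F s_i$ of $\F g/\F n$. By Lemma \ref{L:structure}(c), at least $\ell_i/4$ of them have non-zero image in $\F s_i$.
\end{proof}

\begin{proposition}\label{P:semisimple}
$\Delta(\bar G)\le2\rho+32\ell$.
\end{proposition}

\begin{proof}
Let $S$ be a finite normally generating set of $\bar G$, and let $\bar E$ be the image of $E$. For each $i$ some element of $S$ acts non-trivially on $\F s_i$. By Lemma \ref{L:closure}, $\bar E$ lies in the closure of $B_S(2)$.

Let $g\in\bar G$. Since $L=K\exp(\F a)K$, some lift of $g$ is conjugate to $ka$ with $a\in\exp\F a$, $k\in K$ and $|\varphi(k)|_1\le\rho$. By Lemmas \ref{L:structure}(a) and \ref{L:SL2}(a), $a\in E^{2\ell}$. The element $k$ is conjugate in $K$ to an element of $\exp(\bigoplus\F t_i)$. Choose bases $(z_{ij})_j$ of the $\F t_i$ consisting of $K_i$-conjugates of $z_i$. By Lemma \ref{L:structure}(d), $k$ is conjugate in $K$ to
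\[
\prod_i\Big(\exp(2\pi n_iz_i)\prod_j\exp(t_{ij}z_{ij})\Big),\qquad n_i\in\Z,\quad|t_{ij}|\le\pi,
\]
with $n_i\in\{0,1\}$ for $i>q$. For $i\le q$ we have $\varphi_i(k)=2n_i+\sum_jt_{ij}/\pi$, so $2|n_i|\le|\varphi_i(k)|+\ell_i$. Hence $\sum_i(2|n_i|+4)\le\rho+6\ell$. By Lemma \ref{L:SL2}(a) and (b), $g$ lies in the closure of $\bar E^m$ with $m\le\rho+10\ell$. Thus $B_S(2\rho+20\ell)$ is dense.

By Lemma \ref{L:structure}(b), $\F s$ is generated by $6\ell$ root elements $x_j$. Then $\sum_j[x_j,\F s]=[\F s,\F s]=\F s$. If $c_j\in B_S(2)$ is close enough to $\exp x_j$, then $\sum_j(1-\Ad c_j)\F s=\F s$. So $B_S(12\ell)$ has non-empty interior by Lemma \ref{L:open}(a). The product of a dense set and a non-empty open set is the whole group.
\end{proof}

For $g\in G$ let $D_g$ be the operator on $\F g$ whose complexification acts as $\log|\mu|$ on the generalised $\mu$-eigenspace of $\Ad g$. It is a diagonalisable derivation. The sums $\F u^+(g)$ and $\F u^-(g)$ of its positive and of its negative eigenspaces are nilpotent subalgebras. The next lemma is a standard argument of Lang type; a version for regular semisimple elements is used in \cite{KLM2}.

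\begin{lemma}\label{L:contract}
$\exp\F u^+(g)\cdot\exp\F u^-(g)\subseteq B_{\{g\}}(2)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the automorphism induced by $g$ on the simply connected group of $\F u^\pm(g)$. On each quotient of the lower central series, $1-\sigma$ is invertible. By induction on the nilpotency class, $w\mapsto w\sigma(w)^{-1}$ is surjective. Hence $ug$ is conjugate to $g$ for each $u\in\exp\F u^\pm(g)$. Now write $uv=(ug)(v^{-1}g)^{-1}$.
\end{proof}

The following nilpotent analogue of Thompson's exponential formula \cite{Th} makes word norms subadditive on $\F n$. The proof is the usual commutator calculus, as in \cite[\S1.2]{Se}.

\begin{lemma}\label{L:nilpotent}
For $x,y\in\F n$, the element $\exp(x+y)$ is the product of a conjugate of $\exp x$ and a conjugate of $\exp y$.
\end{lemma}

\begin{proof}
Work in the simply connected group $Q$ of the algebra generated by $x$ and $y$, with lower central series $Q=Q_1\supseteq Q_2\supseteq\cdots$. Suppose that $\exp(x+y)\equiv ab$ modulo $Q_j$, for conjugates $a$ of $\exp x$ and $b$ of $\exp y$. This holds for $j=2$. We have $\F q_j=[x,\F q_{j-1}]+[y,\F q_{j-1}]+\F q_{j+1}$. So by conjugating $a$ and $b$ by elements of $Q_{j-1}$ we can change $ab$ by any element of the central subgroup $Q_j/Q_{j+1}$ of $Q/Q_{j+1}$. This gives the congruence modulo $Q_{j+1}$.
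\end{proof}

\begin{proposition}\label{P:radical}
Let $S$ normally generate $G$. Then $\exp h_i\in B_S(8)$ for all $i$, and $N\subseteq B_S(144\ell+48\delta)$.
\end{proposition}

\begin{proof}
By Lemmas \ref{L:closure} and \ref{L:SL2}(a), the image of $B_S(4)$ in $\bar G$ has $\exp h_i$ in its closure. So there is $g\in B_S(4)$ such that $D_g$ is non-zero on the factor $\F s_i$ of $\F g/\F n$. A completely reducible group of automorphisms preserves a Levi subalgebra \cite{Mo}, and Levi subalgebras are conjugate. After conjugating $g$ we may therefore assume that $D_g$ preserves $\F s$. Then $D_g|_{\F s}=\ad X$ with $X\in\F s$ hyperbolic, and we may assume that $X$ lies in the closed positive chamber of $\F a$. Its $i$th component is non-zero, so $\lambda_i(X)>0$. Thus $e_i\in\F u^+(g)$ and $f_i\in\F u^-(g)$. Lemmas \ref{L:contract} and \ref{L:SL2}(a) give $\exp h_i\in B_S(8)$.

For $y\in\F n$ let $\nu(y)$ be the least $m$ with $\exp y\in B_S(m)$. This function is $\Ad(G)$-invariant, and it is subadditive by Lemma \ref{L:nilpotent}. Let $\F n^+$ and $\F n^-$ be the sums of the positive and of the negative eigenspaces of $\ad h_i$ on $\F n$. Lemma \ref{L:contract}, applied to $\exp h_i$, shows that $\nu\le16$ on $\F n^\pm$. The space $[\F l_i,\F n]$ is the sum of the non-trivial irreducible $\F l_i$-submodules of $\F n$. Its vectors of weight $0$ have the form $[e_i,y]$ with $y$ of weight $-2$. Hence
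\[
[\F l_i,\F n]=\F n^++\F n^-+\exp(\ad e_i)\F n^- .
\]
It follows that $\nu\le48$ on $[\F l,\F n]$ for every $\Ad(G)$-conjugate $\F l$ of any $\F l_i$. In particular $\nu\le48$ on $[x,\F n]$ for every root element $x$.

For any subspace $V\subseteq\F n$, the set $\{x\in\F g:[x,\F n]\subseteq V\}$ is a subalgebra. So by Lemma \ref{L:structure}(b), $[\F s,\F n]$ is a sum of $3\ell$ spaces $[\F l,\F n]$. Now let $\F g=\sum_{j\le\delta}[x_j,\F g]$ with root elements $x_j$. Since $[x_j,\F s]\subseteq\F s+[\F s,\F n]$, we obtain
\[
\F n=[\F s,\F n]+\sum_{j\le\delta}[x_j,\F n].
\]
Therefore $\nu\le48(3\ell+\delta)$ on $\F n$, and $N=\exp\F n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:diameter}]
Let $S$ be a finite normally generating set. Then $G=B_S(2\rho+32\ell)N$ by Proposition \ref{P:semisimple}. Combine this with Propositions \ref{P:radical} and \ref{P:lower}.
\end{proof}

The next two examples complete the proof of Theorem \ref{T:intro diameter}.

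\begin{example}\label{E:PSL}
Let $G$ be the $M$-fold cover of $\PSL(2,\R)$, so that $\Lambda=M\Z$ and $\rho=M/2$. We show that $\Delta(G)\le M/2+O(1)$. A normally generating set $S$ contains a non-central element $s$. Take $j$ from Lemma \ref{L:SL2}(c) for a lift of $s$, and put $\beta=j+\frac12$. By Proposition \ref{P:radical}, $B_S(8)$ contains the image of $\C H$. Using $(m+a)/2$ conjugates of $s$ and $(m-a)/2$ conjugates of $s^{-1}$, we see that $\zeta^n\in B_S(m+16)$ whenever
\[
|n-a\beta|\le m/2,\qquad |a|\le m,\qquad a\equiv m\pmod 2 .
\]
Put $m_0=\lceil M/2\rceil$. Then $\zeta^n\in B_S(m_0+17)$ for every $n$ within $M/4$ of some $a\beta$ with $|a|\le m_0$. Modulo $M$ and up to sign we have $\frac12\le\beta\le M/2$, so these intervals cover $\R/M\Z$. Thus $Z(G)\subseteq B_S(m_0+17)$, and $\|G\|_S\le m_0+17+\Delta(\PSL(2,\R))$.
\end{example}

\begin{example}\label{E:PU}
Let $G$ be a finite cover of $\PU(5,1)$. We show that $\Delta(G)\ge2\rho$; note that $\rho$ is unbounded over these covers. Here $\varphi(g)=\pm\frac1\pi\arg(-\langle gv,v\rangle)$, where the form has signature $(5,1)$ and $v$ spans the negative line fixed by $K$. Let $P$ be the orthogonal projection onto a positive line, and put $Y=\frac{\pi i}4(6P-I)$. With $\xi=\exp(3\pi it/2)$ we have
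\[
\langle g\exp(tY)v,v\rangle=\exp(-\pi it/4)A(\xi),\qquad A(\xi)=\langle(I+(\xi-1)P)v,g^{-1}v\rangle .
\]
For $|\xi|\le1$ both vectors in the last pairing are negative. So the affine function $A$ has no zero in the closed unit disc. Its change of argument from $1$ to $-i$ can therefore be computed along the chord. By the inscribed angle theorem this change lies in $[-\pi/4,3\pi/4]$. Hence $|\varphi(g\exp Y)-\varphi(g)|\le\frac12$ for all $g$ and $P$.

So multiplying by any conjugate of $s=\exp Y$ or of $s^{-1}$ changes $\varphi$ by at most $\frac12$. The element $s$ is not central and thus normally generates $G$. The argument of Proposition \ref{P:lower} gives $\|G\|_{\{s\}}\ge2\rho$.
\end{example}

\begin{example}\label{E:radical}
For $G=\SL(2,\R)\ltimes(\R^2\otimes\R^m)$ we have $\delta=2$ and $\rho=1$, so $\Delta(G)$ is bounded independently of $m$. Now extend the radical by a centre $S^2\R^m$, with bracket $[u\otimes a,v\otimes b]=\det(u,v)\,ab$. The new group is still uniformly bounded. But $\dim\F g=(m+2)(m+3)/2$ and $\dim[e,\F g]=m+2$, so $\Delta\ge\delta\ge(m+3)/2$.
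\end{example}

\end{document}
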